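\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}

\title{\textbf{Vertex-Unfoldings\\by a Two-Case Induction}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Demaine, Eppstein, Erickson,
Hart, and O'Rourke that connected triangulated $2$-manifolds can be
vertex-unfolded in linear time. Its combinatorial part is one
induction with two cases. The induction writes down the chain of
triangles directly, using only concatenation and reversal, and the
chain is automatically noncrossing.
\end{abstract}

% ----------------------------------------------------------------------
\section{Introduction}

The classical unfolding problem asks for a way to cut a polyhedron
along edges so that its surface lies flat, in one piece and without
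overlap. Demaine, Eppstein, Erickson, Hart, and O'Rourke~\cite{DEEHO}
studied a relaxation in which the piece may hang together at single
points. In a \emph{vertex-unfolding}, the surface is cut along edges,
and its facets are placed isometrically in the plane with disjoint
interiors, still connected to one another through shared vertices.
Their main result is the following.

\begin{theorem}[\cite{DEEHO}]\label{thm:main}
Let $\M$ be a connected triangulated $2$-manifold, with or without
boundary. Then a vertex-unfolding of $\M$ exists and can be found in
linear time.
\end{theorem}

\noindent
The surface need not be orientable or embedded in space, and the
triangulation need not be a simplicial complex.

The difficulty lies in arranging the triangles in a chain that enters
and leaves each triangle at different vertices. The proof
in~\cite{DEEHO} cuts $\M$ open into a polygon and then works in three
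stages. It peels off two kinds of small configurations to build a
possibly disconnected subgraph of the vertex-facet incidence graph,
with at most two odd nodes. It merges the components by local flips,
justified by an argument about bridges. Finally, it takes an Euler
trail.

Such chains also occur in work on meshes, by Heber, Biswas, and
Gao~\cite{HBG}, Bartholdi and Goldsman~\cite{BG}, and
Mitchell~\cite{Mit}. The approach of~\cite{HBG,Mit} is to insert
triangles one at a time, rerouting the existing chain by a case
analysis. Lonc and Naroski~\cite{LN10,LN12} treat the chains more
generally, as Euler walks in strongly connected hypergraphs, and give
a linear-time algorithm.\footnote{Our account of these five papers
rests on abstracts and on recollection of their methods, not on a
line-by-line comparison. No result from them is used below.}

The argument closest to ours is in a preliminary
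paper~\cite{DEEHO01} by the five authors of~\cite{DEEHO}. It builds a
chain recursively between two prescribed, distinct boundary vertices
of a disk. It has five cases, and one of them leaves a quadrilateral
in the chain, which needs its own geometric treatment. We keep the
idea of removing a triangle and recursing on both sides, but change
the hypothesis: the chain starts at one end of a boundary edge and may
finish at \emph{either} end of that edge. Two cases then suffice, and
no quadrilaterals, rerouting, merging, or Euler trails are needed.

This induction, Lemma~\ref{lem:path}, is our contribution. The two
easy steps around it, cutting along a spanning tree and laying out a
chain in strips, come from~\cite{DEEHO} and are proved again here.

% ----------------------------------------------------------------------
\section{Algorithm Overview}

We regard $\M$ as a finite set of Euclidean triangles, its
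\emph{facets}, with some of their sides glued in pairs. The input
lists the shapes and the gluings. As usual, an arithmetic operation or
square root takes constant time.

Following~\cite{DEEHO}, call a sequence
\[
   (v_0,f_1,v_1,\dots,f_k,v_k)
\]
a \emph{facet path} from $v_0$ to $v_k$ if it lists every facet once,
and $v_{i-1}$ and $v_i$ are two different corners of $f_i$ for each
$i$. Vertices may recur; in particular, $v_0=v_k$ is allowed. We write
$\overline{P}$ for the reversal of a sequence $P$. If $P$ ends at the
vertex where $Q$ begins, then $P\cdot Q$ is their concatenation, with
that vertex written once.

The algorithm cuts $\M$ open into a polygon, finds a facet path of the
polygon, and lays the path out from left to right. We begin with the
last step.

\begin{lemma}[\cite{DEEHO}]\label{lem:strip}
A facet path can be turned into a vertex-unfolding in linear time.
\end{lemma}

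\begin{proof}
Take the affine function on $f_i$ that equals $0$ at $v_{i-1}$, $1$ at
$v_i$, and $1/2$ at the remaining corner. Place $f_i$ in the plane so
that the gradient of this function points to the right. Then $v_{i-1}$
is its unique leftmost point and $v_i$ its unique rightmost point. For
$i=2,\dots,k$, translate $f_i$ so that its leftmost point is the
rightmost point of $f_{i-1}$. Consecutive facets now meet exactly at
their shared vertex in the path, and all other pairs are disjoint.
Each facet is placed in constant time.
\end{proof}

% ----------------------------------------------------------------------
\section{Facet Paths in 2-Manifolds}

By a \emph{polygon} we mean a complex with the combinatorial structure
of a convex polygon triangulated by diagonals. We also count a bare
edge as a polygon with no facets.

\begin{lemma}\label{lem:path}
Let $ab$ be a boundary edge of a polygon $T$. Then $T$ has a facet
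path that starts at $a$ and ends at $a$ or $b$.
\end{lemma}

\begin{proof}
We use induction on the number of facets. If $T$ is a bare edge, take
the path $(a)$. Otherwise, let $f=abc$ be the facet on $ab$. The rest
of $T$ consists of a polygon $A$ with boundary edge $ac$ and a polygon
$B$ with boundary edge $bc$, either of which may be a bare edge. By
induction, $A$ has a facet path $X$ from $a$ to some $x\in\{a,c\}$,
and $B$ has a facet path $Y$ from $b$ to some $y\in\{b,c\}$. Both $x$
and $y$ are corners of $f$.
\begin{enumerate}
\item If $x\ne y$, then $X\cdot(x,f,y)\cdot\overline{Y}$ is a facet
      path of $T$ from $a$ to $b$.
\item If $x=y$, then $X\cdot\overline{Y}\cdot(b,f,a)$ is a facet
      path of $T$ from $a$ to $a$. \qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Form the dual graph of $\M$, whose nodes are the facets and whose arcs
are the glued pairs of sides. It is connected because $\M$ is. Choose
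a spanning tree, and cut every gluing that is not in the tree. The
resulting complex $T$ can be assembled from one triangle by repeatedly
attaching a triangle, with one new vertex, to a boundary edge. Hence
$T$ is a polygon. In particular, each facet has three distinct
vertices in $T$, even if some of them coincide in $\M$.
Lemmas~\ref{lem:path} and~\ref{lem:strip} give a vertex-unfolding of
$T$. Since $T$ is $\M$ cut along edges, this is a vertex-unfolding
of~$\M$.

A graph search produces $T$ in linear time. If there are $n$ facets,
the recursion of Lemma~\ref{lem:path} makes $2n+1$ calls. Each call is
specified by an edge and the facet beyond it, if any, so the
subpolygons are never copied. Store each path as an undirected linked
list, in which an entry holds an unordered set of at most two
neighbors, together with pointers to the first and last entries.
Reversal swaps these two pointers, and concatenation changes a
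constant number of links. Each call therefore takes constant time, and
one final traversal reads off the path.
\end{proof}

For example, a tetrahedron opens into a hexagon $123456$ with facets
$F=123$, $G=135$, $H=156$, and $K=345$. Start from the edge $12$. In
the recursive call on the edge $13$, the paths $(1,H,5)$ and $(3,K,5)$
end at the same vertex, so Case~2 returns $(1,H,5,K,3,G,1)$. The call
on the bare edge $23$ returns $(2)$. Case~1 then gives
$(1,H,5,K,3,G,1,F,2)$.

The proof of Theorem~\ref{thm:main} is complete. The rest of the paper
treats two supplements to it.

\subsection{Noncrossing Paths}

Each passage $(f_i,v_i,f_{i+1})$ of a facet path joins two facet
corners at $v_i$; call this pair a \emph{hinge}. Two hinges at the
same vertex \emph{cross} if their corners alternate in the order
around that vertex. Theorem~\ref{thm:main} does not forbid crossings,
but a model cut from a single sheet must avoid them, and they are
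removed in~\cite{DEEHO} by a further round of exchanges. Our path has
none to remove.

\begin{lemma}
No two hinges of the path constructed above cross, either in $T$ or
in $\M$.
\end{lemma}

\begin{proof}
The corners at a vertex of a polygon form a linearly ordered fan. Say
that a hinge \emph{covers} the corners strictly between its own two.
The \emph{ends} of a path are the corner of $f_1$ at $v_0$ and the
corner of $f_k$ at $v_k$; a path with no facets has no ends. We show,
along the induction of Lemma~\ref{lem:path}, that no hinges cross and
no hinge covers an end.

At any vertex, the corners from $A$, from $f$, and from $B$ form
disjoint intervals of the fan. So, by induction, the old hinges (those
of $X$ and $Y$) do not cross one another, and they cover no end of $X$
or $Y$ and no corner of $f$. Each new hinge joins two of these
uncovered corners, so it crosses no old hinge. There are at most two
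new hinges, and they lie at different vertices. Thus there are no
crossings.

The ends of the new path are also among the corners that no old hinge
covers, so it remains to check the new hinges. In Case~2 these lie at
$c$ and $b$, while both ends lie at $a$. In Case~1 the ends lie at $a$
and $b$. A new hinge occurs at $a$ only if $X$ contains a facet and
returns to $a$. Then $X$ was itself built by Case~2, so its last facet
is the facet of $A$ on $ac$. That facet is next to $f$ in the fan, and
the hinge covers nothing. The same argument applies to $Y$ at $b$.
This completes the induction.

Finally, the cuts divide the corners around a vertex of $\M$ into
disjoint intervals, which are the fans of its copies in $T$. Hinges in
different intervals cannot cross.
\end{proof}

% ----------------------------------------------------------------------
\section{Higher Dimensions}

Demaine et al.\ also unfold manifolds of dimension $d\ge3$, whose
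facets are $d$-simplices glued along $(d-1)$-dimensional
\emph{ridges}. This case is easier, as Lonc and Naroski~\cite{LN10}
point out in the hypergraph setting, because inserting one facet at a
time never gets stuck. We include the argument for completeness and
claim no novelty for it; compare~\cite{Mit,LN10}.

\begin{theorem}[\cite{DEEHO}]
Fix $d\ge3$, and let $\M$ be a connected simplicial $d$-manifold, with
or without boundary. A vertex-unfolding of $\M$ in $\R^d$ can be found
in linear time. If $\M$ has more than one facet, it has a facet path
that ends where it starts.
\end{theorem}

\begin{proof}
A single simplex is already unfolded. Otherwise, search the dual
graph, which is connected, to order the facets so that each after the
first shares a ridge with an earlier one. Start with the closed
sequence $(u,f_1,v,f_2,u)$, where $u\ne v$ lie on the ridge shared by
the first two facets.

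Let the next facet $g$ share a ridge $R$ with an earlier facet $f$,
which occurs in the sequence as $(p,f,q)$. Since $R$ omits only one
vertex of $f$, it contains $p$ or $q$; by symmetry, say $q$. Since $R$
has $d\ge3$ vertices, it also contains a vertex $r\notin\{p,q\}$.
Replace $(p,f,q)$ by $(p,f,r,g,q)$. In a linked list with a pointer to
each facet, this takes constant time. After the last insertion we have
a closed facet path. The proof of Lemma~\ref{lem:strip} lays it out in
$\R^d$, with the value $1/2$ assigned to all the remaining corners of
each facet.
\end{proof}

% ----------------------------------------------------------------------
\section{Discussion}

Neither alternative in Lemma~\ref{lem:path} can be dropped. A single
triangle $abc$ has no facet path from $a$ to $a$. Now attach one
triangle to $ac$ and another to $bc$. The resulting pentagon has no
facet path from $a$ to $b$. Indeed, each new vertex lies in only one
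facet and so cannot occur in such a path. The outer triangles must
therefore join $a$ to $c$ and $c$ to $b$. This already gives every
vertex the required degree parity, and any use of the middle triangle
spoils it. Case~2 handles this obstruction by using the middle
triangle last, to return to $a$.

The paper~\cite{DEEHO} also determines which simplicial surfaces have
a closed facet path. That classification is not needed for
Theorem~\ref{thm:main}, and we have not reproved it. For an extension
of the theorem to polyhedra in which no two non-triangular faces meet,
see Endo and Suzuki~\cite{ES}.

\begin{thebibliography}{DEE$^+$02}

\bibitem[BG04]{BG}
J.~J. Bartholdi III and P.~Goldsman.
The vertex-adjacency dual of a triangulated irregular network has a
Hamiltonian cycle.
\emph{Oper. Res. Lett.} 32:304--308, 2004.

\bibitem[DEE$^+$01]{DEEHO01}
E.~D. Demaine, D.~Eppstein, J.~Erickson, G.~W. Hart, and J.~O'Rourke.
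Vertex-unfoldings of simplicial polyhedra.
arXiv:cs/0107023, 2001.

\bibitem[DEE$^+$02]{DEEHO}
E.~D. Demaine, D.~Eppstein, J.~Erickson, G.~W. Hart, and J.~O'Rourke.
Vertex-unfoldings of simplicial manifolds.
In \emph{Proc. 18th ACM Sympos. Comput. Geom.}, pages 237--243, 2002.
arXiv:cs/0110054.

\bibitem[ES11]{ES}
T.~Endo and Y.~Suzuki.
Vertex unfoldings of tight polyhedra.
arXiv:1109.0001, 2011.

\bibitem[HBG99]{HBG}
G.~Heber, R.~Biswas, and G.~R. Gao.
Self-avoiding walks over adaptive unstructured grids.
In \emph{Parallel and Distributed Processing}, Lecture Notes in
Comput. Sci. 1586. Springer, 1999.

\bibitem[LN10]{LN10}
Z.~Lonc and P.~Naroski.
On tours that contain all edges of a hypergraph.
\emph{Electron. J. Combin.} 17:R144, 2010.

\bibitem[LN12]{LN12}
Z.~Lonc and P.~Naroski.
A linear time algorithm for finding an Euler walk in a strongly
connected 3-uniform hypergraph.
\emph{Discrete Math. Theor. Comput. Sci.} 14(1):147--158, 2012.

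\bibitem[Mit05]{Mit}
W.~F. Mitchell.
Hamiltonian paths through two- and three-dimensional grids.
\emph{J. Res. Natl. Inst. Stand. Technol.} 110(2):127--136, 2005.

\end{thebibliography}

\end{document}
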